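\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Covering Random Digraphs with Arbitrarily Oriented Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any orientation of the $n$-vertex cycle. We study the least number of copies of $C$ needed to cover all edges of the random digraph $D_{n,p}$, for $\frac{\log n+\log\log n+\omega(1)}{n}\le p\le 1-\eps$. Ferber, Sales and Shurman found this number for the directed cycle when $\frac{\log^{20}n}{n}\le p\le\frac12$. We find it exactly for the directed cycle, for every $C$ with at least $n^{\eps}/\sqrt p$ sources, and, when $p\ge 1/\log n$, for every $C$. In the remaining cases we give upper and lower bounds in terms of the degree sequence, and we show that the natural lower bound is not always attained.
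\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton cycle} is a cycle through all vertices of a graph. Given graphs or digraphs $H$ and $G$, an \emph{$H$-covering} of $G$ is a family of copies of $H$ in $G$, possibly sharing edges, whose union is $G$. When $H$ is a Hamilton cycle, the degrees of $G$ give a lower bound on the size of a covering, and one would like to know when this bound is attained.

For an undirected graph the bound is $\lceil\Delta(G)/2\rceil$. Glebov, Krivelevich and Szab\'o \cite{GKS} showed that with high probability (whp) it is asymptotically correct in $G_{n,p}$ for $p\ge n^{-1+\eps}$. Exact results were proved by Hefetz, K\"uhn, Lapinskas and Osthus \cite{HKLO} and by Dragani\'c, Glock, Munh\'a Correia and Sudakov \cite{DGMS}. Dragani\'c and Krivelevich \cite{DK} recently completed the range of $p$.

In the random digraph $D_{n,p}$, each ordered pair is an edge independently with probability $p$. Write $\Delta(D)$ for the largest in- or out-degree of a digraph $D$. Ferber, Kronenberg and Long \cite{FKL} found asymptotically optimal packings and coverings of $D_{n,p}$ by directed Hamilton cycles. Ferber and Mond \cite{FM} obtained optimal packings for $p\ge\log^{15}n/n$. Ferber, Sales and Shurman \cite{FSS} proved that whp $D=D_{n,p}$ has a covering by exactly $\Delta(D)$ directed Hamilton cycles, provided that $\log^{20}n/n\le p\le 1/2$.

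The directed cycle is only one of the $2^{(1-o(1))n}$ orientations of the $n$-cycle. Montgomery \cite{Mont} determined the threshold for the appearance of each orientation in $D_{n,p}$, and Ferber and Long \cite{FL} packed $(1-o(1))np$ arbitrarily oriented Hamilton cycles when $p\gg\log^3n/n$. We are not aware of any earlier covering result for general orientations. Our aim is to extend the theorem of \cite{FSS} to this setting.

Let $C$ be an oriented $n$-cycle, and let $\tau_C(D)$ be the least size of a $C$-covering of $D$. A vertex of $C$ is a \emph{source}, a \emph{through vertex} or a \emph{sink} if its out-degree is $2$, $1$ or $0$, respectively. Sources and sinks are equally many, and $C$ is \emph{antidirected} if it has no through vertex. Write $\deg(v)=\deg^+(v)+\deg^-(v)$ and $x_+=\max\{x,0\}$. For real $a\ge0$, let $T_a(D)$ be the least integer $t$ such that
\[
\max_v\deg(v)\le 2t,\qquad \sum_v(\deg^+(v)-t)_+\le at,\qquad \sum_v(\deg^-(v)-t)_+\le at .
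\]
As $a$ grows, $T_a(D)$ decreases from $T_0(D)=\Delta(D)$ to $T_\infty(D):=\lceil\max_v\deg(v)/2\rceil$. In a covering of size $t$, a vertex $v$ is a source in at least $\deg^+(v)-t$ copies and a sink in at least $\deg^-(v)-t$ copies. Hence $\tau_C(D)\ge T_s(D)$ if $C$ has $s$ sources. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and let $\frac{\log n+\log\log n+\omega(1)}{n}\le p\le 1-\eps$. Let $C$ be an oriented $n$-cycle with $s$ sources. Then whp $D=D_{n,p}$ satisfies the following.
\begin{enumerate}
\item[(a)] If $C$ is not antidirected, then
\[
T_s(D)\le\tau_C(D)\le T_{s'}(D),\qquad\text{where } s'=\frac{s\log (np)}{10^4\log n}.
\]
\item[(b)] If the sources and sinks of $C$ are at pairwise distance at least $\log n$, and $C$ contains a directed path on $\eps n$ vertices, then $\tau_C(D)=T_s(D)$.
\item[(c)] If $C$ is antidirected, then $\tau_C(D)=\max_v\big(\lceil\deg^+(v)/2\rceil+\lceil\deg^-(v)/2\rceil\big)$.
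\end{enumerate}
\end{theorem}

The case $s=0$ reads $\tau_C(D)=\Delta(D)$, so it contains the theorem of \cite{FSS}. It also shows that the lower bound on $p$ cannot be weakened. That bound is the threshold for all in- and out-degrees to be at least two, and if $w$ is the only out-neighbor of some vertex, then the other edges into $w$ lie in no directed Hamilton cycle.

For most orientations the two bounds in (a) coincide, at a value smaller than $\Delta(D)$.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, the following hold whp.
\begin{enumerate}
\item[(i)] Suppose that $C$ is not antidirected. If $s\ge n^\eps/\sqrt p$, or if $s\ge1$ and $p\ge1/\log n$, then
$\tau_C(D)=\lceil\max_v\deg(v)/2\rceil$.
\item[(ii)] If $s\ge1$ and $np\gg\log n$, then
\[
\tau_C(D)=np+(1+o(1))\sqrt{2np(1-p)\log\max\Big\{\sqrt n,\frac{n}{s\sqrt{np}}\Big\}}.
\]
\end{enumerate}
\end{corollary}

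In particular, for $1/\log n\le p\le1-\eps$ we know $\tau_C(D)$ exactly for every orientation. One might expect $\tau_C(D)=T_s(D)$ to hold in all cases. This is false, and the value of $s'$ in (a) cannot in general be increased by more than a constant factor.

\begin{proposition}\label{prop:sharp}
Let $np=\log^5n$ and $\log n\le s\le n^{1/10}$. Let $C$ have $s$ sources, with its sources and sinks on $2s$ consecutive vertices. Put $a=5s\log(np)/\log n$. Then whp $D=D_{n,p}$ satisfies $\tau_C(D)\ge T_a(D)>T_s(D)$.
\end{proposition}

The reason is that vertices of large degree are far apart. Montgomery \cite{Mont} observed a similar effect for vertices of small degree. We do not determine the exact value of $\tau_C(D)$ for every orientation with few sources, and we do not treat $p=1-o(1)$.

Section \ref{sec:prelim} contains an overview and our tools. In Sections \ref{sec:almost} and \ref{sec:rest} we cover $D_{n,p}$ by linear forests, and in Section \ref{sec:extend} we extend these forests to copies of $C$. The three results above are deduced in Section \ref{sec:main}. One technical proposition is proved in the appendix.

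\section{Overview and preliminaries}\label{sec:prelim}

Throughout, $n$ is large, $V=[n]$, and $\eps,p,C,s$ are as in Theorem \ref{thm:main}. Vertices of $C$ are called \emph{positions}. Being a source, a sink or a through vertex is a \emph{role}. In- and out-degrees are called \emph{semidegrees}, and distances ignore directions. Put
\[
d=np,\qquad \Lambda=\sqrt{d\log n},\qquad \kappa=(\log d)^{1/10},\qquad
\ell=\Big\lceil\frac{100\log n}{\log d}\Big\rceil,\qquad N_0=\Big\lceil\frac{\Lambda}{\kappa p}\Big\rceil .
\]
Note that $\sqrt n\le N_0=o(n)$. The \emph{sparse range} is $d<\kappa^{16}\log n$. Otherwise we are in the \emph{main range}, where $\kappa^8\log n\le\Lambda\le d/\kappa^8$.

We fix $\beta=10^{-10}$ and constants $0<\gamma\ll\delta\ll\eps,\beta$. The letter $c$ denotes a small positive constant, depending on these, which may change from line to line. We regard $D=D_{n,p}$ as the union of two independent binomial digraphs $D'$ and $D''$, where $D'$ has edge probability $(1-10^{-6})p$. Thus $D''$ has edge probability $p''\ge10^{-6}p$.

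\subsection{Proof overview}

We must cover $D$ with $t=d+\Theta(\Lambda)$ cycles. A typical vertex can afford to waste $o(\Lambda)$ of them, but a vertex of large degree may be unable to waste any. The proof in \cite{FSS} turns perfect matchings of a bipartite graph into unions of directed cycles, which has no analogue for other orientations. We proceed in three steps.

First, we generate $D$ together with almost $d$ edge-disjoint copies of most of $C$. This uses the online sprinkling method of Ferber and Vu \cite{FV}, which Ferber and Long \cite{FL} applied to oriented cycles. We need much greater precision, also for constant $p$, and we obtain it by choosing each step from a doubly stochastic matrix. We then repair the copies at vertices of large degree.

Second, we cover the remaining edges. Edges at exceptional vertices are put into very short paths, in the spirit of \cite{DGMS,DK}. The other edges are split into paths whose shapes have nearly the same frequencies as in $C$. Here we use random labelings, in the spirit of Alon's work on linear arboricity \cite{Alon}.

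Third, we extend each forest to a copy of $C$. We join its paths by the method of Feldman, Friedman and Pippenger \cite{FFP} (see also \cite{DKN}). We close the cycle following Montgomery \cite{Mont}, who combined McDiarmid's coupling with a pseudorandom digraph that covers the bad vertices.

\subsection{Probabilistic tools}

We use the Chernoff and Azuma--Hoeffding inequalities and the symmetric local lemma in their usual forms \cite{AS}. If events occur one after another, with conditional probabilities at most $p_1,p_2,\ldots$, then
\begin{equation}\label{eq:tail}
\PP(\text{at least $k$ of them occur})\le\Big(\frac{e\sum_ip_i}{k}\Big)^k .
\end{equation}
We also need Bernstein's inequality for martingales, and McDiarmid's coupling.

\begin{theorem}[see \cite{dlP}]\label{thm:bern}
Let $Y_1,\ldots,Y_t$ be adapted to a filtration $(\mathcal F_i)$, and suppose that $\EE(|Y_i|^k\mid\mathcal F_{i-1})\le k!\,vb^{k-2}$ for all $k\ge2$. Then, with probability $1-O(n^{-10})$,
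\[
\Big|\sum_i\big(Y_i-\EE(Y_i\mid\mathcal F_{i-1})\big)\Big|=O\big(\sqrt{tv\log n}+b\log n\big).
\]
\end{theorem}

\begin{theorem}[\cite{McD}; see also \cite{Mont}]\label{thm:mcd}
Let $\mathcal H$ be a family of digraphs on $[N]$ without $2$-cycles. The probability that $D_{N,q}$ contains a member of $\mathcal H$ is at least the probability that $G_{N,q}$ contains the underlying graph of a member of $\mathcal H$.
\end{theorem}

\subsection{Graph theoretical results}

Besides Hall's theorem, we use the balanced form of K\H onig's theorem.

\begin{theorem}[see \cite{deW}]\label{thm:konig}
A bipartite graph of maximum degree at most $k$ decomposes into $k$ matchings whose sizes differ by at most one.
\end{theorem}

\begin{fact}\label{fact:match}
Consider a bipartite graph with two parts of size $b$ and minimum degree at least $0.9b$. A uniformly random perfect matching contains $j\le b/10$ given edges with probability at most $(2/b)^j$.
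\end{fact}

Indeed, a perfect matching containing $e_1,\ldots,e_j$ has at least $b/2$ alternating $4$-cycles through $e_j$ that avoid $e_1,\ldots,e_{j-1}$. After switching along one of them, the original matching can be recovered.

An $N$-vertex graph is a \emph{$K$-expander} if every set $A$ with $|A|<N/2K$ has at least $K|A|$ neighbors outside $A$, and there is an edge between any two disjoint sets of size at least $N/2K$.

\begin{theorem}[\cite{DMMPS}]\label{thm:exp}
There is a constant $K_0\ge2$ such that any two vertices of a $K_0$-expander are the ends of a Hamilton path.
\end{theorem}

\subsection{Properties of random digraphs}

A vertex is \emph{low} if it has a semidegree below $10\beta d$ in $D'$. Let $X_0$ be the set of low vertices, and let $X_1$ be the set of their neighbors in $D$. Let $A_y$ be the set of vertices with a semidegree outside $d\pm y\Lambda$ in $D$. Let $W$ be the set of vertices with a semidegree at least $d+0.9\sqrt{1-p}\,\Lambda$ in $D$. We abbreviate $T_a(D)$ to $T_a$.

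\begin{lemma}\label{lem:typ}
The following hold whp.
\begin{enumerate}
\item[(D1)] All semidegrees of $D$ are at least $2$ and lie in $[d-2\Lambda,d+1.8\Lambda]$. Also $T_\infty\ge d+\sqrt\eps\Lambda/2$, and at most $\sqrt{\log n}$ vertices maximize $\deg(v)$.
\item[(D2)] For fixed $y>0$ there is $c>0$ such that $|A_y|\le n^{1-c}$ and every vertex has $O(1+dn^{-c})$ neighbors in $A_y$.
\item[(D3)] In the sparse range, $T_\infty\ge d+0.99\Lambda$. If $d>1.01\log n$, then $X_0=\emptyset$. Otherwise $T_\infty\ge2.1d$ and $|X_0|\le\sqrt n$, the low vertices are at pairwise distance at least $5$ and lie on no oriented cycle of length $2$, $3$ or $4$, and the vertices of $X_0\cup X_1$ have semidegrees at most $1.01d$.
\item[(D4)] In the main range, $T_\infty=d+(1+o(1))\sqrt{1-p}\,\Lambda$ and $|W|\le n^{0.6}$, and all semidegrees of $D'$ are at least $0.99d$.
\item[(D5)] If $d\ge n^{0.7}$, then at most $\sqrt n$ vertices have a semidegree above $T_\infty-\sqrt d/\log n$, and $\sum_v(\deg^\pm(v)-T_\infty)_+=o(\sqrt{nd/\log n})$.
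\item[(D6)] All $A,B\subseteq V$ satisfy $e_D(A,B)\le10p|A||B|+20\max\{|A|,|B|\}\log d$. If $A$ and $B$ are disjoint and have size at least $n/d^{0.9}$, then $D'$ has an edge from $A$ to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\{1,2\}$ and $0\le x=O(\Lambda)$, standard binomial estimates \cite[Chapter 1]{Bol} give
\begin{equation}\label{eq:ld}
\PP\big(\Bin(k(n-1),p)\ge k(d+x)\big)=n^{o(1)}e^{-k\psi(x)} .
\end{equation}
Here we may take $\psi(x)=(d+x)\log(1+x/d)-x\le x^2/2d$ in the sparse range, and $\psi(x)=x^2/(2d(1-p))$ whenever $d\gg\log n$. Moving the threshold by one changes the tail by a bounded factor, and by a factor $1+o(1)$ if $d\gg\log n$. By the second moment method, the number of vertices with $\deg(v)$ above a threshold is therefore asymptotic to its mean whenever that mean tends to infinity. A threshold with mean $\Theta(\log\log n)$ gives the last part of (D1). We also obtain
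\begin{equation}\label{eq:half}
\psi(T_\infty-d)=(1/2+o(1))\log n .
\end{equation}
This gives the estimates for $T_\infty$ in (D1), (D3) and (D4), since $\psi(1.1d)<0.46d$ in the sparse range. The bounds on the semidegrees, on $|W|$ and on $|A_y|$ are first moment estimates. For the rest of (D2), expose the neighbors of a vertex and apply \eqref{eq:tail} to their out-degrees, which are independent, and then to their in-degrees.

A vertex is low with probability at most $e^{-(1-2\cdot10^{-6})d}$. A semidegree of $D$ exceeds $1.01d-2$ with probability at most $e^{-4\cdot10^{-5}d}$, and a semidegree of $D''$ exceeds $d$ with probability at most $e^{-d}$. The rest of (D3) follows by the first moment method.

If $d\ge n^{0.7}$, the Gaussian approximation of the tails in \eqref{eq:ld} has relative error $o(1)$. Put $\sigma^2=d(1-p)$ and $y^2=\log n-\frac34\log\log n$. The expected number of vertices with $\deg(v)\ge2(d+y\sigma)$ is $\Theta(ne^{-y^2}/y)$, which tends to infinity. So whp $T_\infty\ge d+y\sigma$. With $d+y\sigma$ in place of $T_\infty$, the two quantities in (D5) have expectations $O(ne^{-y^2/2}/y)=o(\sqrt n)$ and $o(\sqrt n\,\sigma/y)$. This proves (D5).

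There are at most $(en/b)^{2b}$ pairs $A,B$ with $\max\{|A|,|B|\}=b$. By \eqref{eq:tail}, each violates the first part of (D6) with probability at most $\min\{1/e,pb\}^{20b\log d}$. For $b<n/d^2$ we have $pb\le\sqrt{b/n}$. So for every $b$ the product of these two bounds is at most $d^{-b}$, and we can sum over $b$. The second part of (D6) is a direct union bound.
\end{proof}

A \emph{signed vertex} is a pair $(v,\sigma)\in V\times\{+,-\}$. Its neighbors are the vertices of $N^\sigma(v)$.

\begin{fact}\label{fact:exp}
Let $\rho\ge d^{0.45}$, and consider a digraph satisfying the upper bound in (D6).
\begin{enumerate}
\item[(i)] If each member of a set $A$ of signed vertices has at least $\rho$ neighbors in $B$, then $|B|\ge\min\{\rho/20p,\ d^{1/3}|A|\}$.
\item[(ii)] Start with a set of size less than $\rho/40p$, and repeatedly add a vertex with at least $\rho$ in-neighbors or at least $\rho$ out-neighbors in the current set. Then the set at most doubles.
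\end{enumerate}
\end{fact}

\begin{proof}
Let $A'$ consist of at least half of $A$, all of one sign. If $|B|\le\rho/20p$, then (D6) gives $\rho|A'|/2\le20\max\{|A'|,|B|\}\log d$, and (i) follows. For (ii), apply (i) to the added vertices at the moment when the set has doubled.
\end{proof}

\subsection{Linear forests and schedules}\label{sec:defs}

A \emph{linear forest} $F$ is a family of vertex-disjoint oriented paths, called \emph{pieces}. A piece may be a single vertex, and $F$ need not be spanning. For a path $Q$, we write $|Q|$ for its number of vertices.

\begin{definition}\label{def:fit}
The forest $F$ \emph{fits} an oriented path $Q$ if there are disjoint subpaths of $Q$, called \emph{slots}, and a division of the slots and the pieces into \emph{rigid} and \emph{soft} ones, such that:
\begin{enumerate}
\item[(F1)] The rigid pieces are matched to the rigid slots, each piece being a copy of its slot. Each rigid slot is at distance at least $\ell$ from all other slots.
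\item[(F2)] Soft slots have at most $\kappa^9$ vertices and are at pairwise distance at least $100$. For each soft piece $P$, the soft slots isomorphic to $P$ outnumber the soft pieces isomorphic to $P$ by at least $n/d$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:ext}
A linear forest $F\subseteq D$ is \emph{extendable} if it fits a subpath $Q$ of $C$ with $|Q|\ge2$, and the set $U=V\setminus V(F)$ has the following properties. We have $|U|\ge N_0$ and $|Q|-|V(F)|\le\beta|U|/1000$. In $D'$, each vertex of $U$ and each end of a piece has at least $\beta|U|p$ in-neighbors and at least $\beta|U|p$ out-neighbors in $U$.
\end{definition}

From now on, $t$ is the upper bound claimed in the relevant part of Theorem \ref{thm:main}. We shall cover $D$ by $t$ extendable forests, whose indices we call \emph{colors}. We have $T_\infty\le t\le\Delta(D)+1$, so by Lemma \ref{lem:typ},
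\begin{equation}\label{eq:t}
d+\sqrt\eps\Lambda/2\le t\le d+2\Lambda\qquad\text{and}\qquad\Delta(D)\le1.41t .
\end{equation}

Fix an interval $I$ of $\lfloor\eps n/10\rfloor$ positions as follows. In part (b), it contains no source or sink. In the other parts, if $s\le n/5$, it contains at most $s/5$ sources and sinks in total, which is possible by averaging. If $s>n/5$ and $C$ is not antidirected, it misses some through position.

A pair $(R^+,R^-)$ of disjoint subsets of $V$ is \emph{admissible} if $C-I$ has $|R^+|$ sources and $|R^-|$ sinks of $C$ at pairwise distance at least $3\ell$. A \emph{schedule} for a digraph $G$ with $r$ colors assigns an admissible pair $(R_i^+,R_i^-)$ to each color $i$, so that each vertex $v$ lies in exactly $(\deg_G^\pm(v)-r)_+$ of the sets $R^\pm_i$. Put
\[
s_0=\frac{N_0}{\kappa^2\ell}\qquad\text{and}\qquad s_1=\Big\lceil\frac{s}{10\ell}\Big\rceil .
\]
If $s\le n/5$, a greedy choice shows that $(R,\emptyset)$ and $(\emptyset,R)$ are admissible whenever $|R|\le s_1$.

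When $s\le n/5$, the digraph $D$ has the following \emph{basic schedule} with $t$ colors. Write a list in which each $v$ appears $(\deg^+(v)-t)_+\le0.41t$ times in a row, and deal it cyclically to $\lfloor t/2\rfloor$ colors. This gives the sets $R_i^+$. Form the sets $R_i^-$ in the same way with $\lfloor t/2\rfloor$ other colors. In part (a), each set has size at most $\lceil3s'\rceil\le s_1$. In part (b), deal both lists to all $t$ colors instead. The sets then have size at most $s$, and the pairs are admissible because $\log n\ge3\ell$.

\section{An almost covering of $D_{n,p}$ by linear forests}\label{sec:almost}

In this section we cover most edges of $D$, leaving a digraph that is nearly regular apart from a small exceptional set.

\begin{lemma}\label{lem:almost}
There is an integer $t_0$, equal to $0$ in the sparse range and to $d-(2+o(1))\kappa^7\Lambda$ in the main range, such that whp the following holds with $r=t-t_0$. There are $t_0$ extendable forests and a set $X\supseteq X_0\cup X_1$ with $|X|\le n^{1-c}$ such that the digraph $G$ of uncovered edges satisfies:
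\begin{enumerate}
\item[(G1)] Each $v\notin X$ has semidegrees $d-t_0\pm\gamma\Lambda$ in $G-X$, and is joined to $X$ by at most $\Lambda d^{-c}$ edges of $G$. Each $v\notin X\setminus X_1$ has at least $9\beta d$ in-neighbors and $9\beta d$ out-neighbors outside $X$ in $D'$.
\item[(G2)] Each $w\in X\setminus X_0$ has semidegrees at least $3\beta r$ in $G$, and lies in $o(r)$ edges of $G[X]$.
\item[(G3)] Each $v$ has $\deg_G(v)\le2r$. If equality holds, then $\deg_D(v)=2t$, and for antidirected $C$ both semidegrees of $v$ in $G$ are even.
\item[(G4)] $\Delta(G)\le1.41r$, and if $s\le n/5$ then $G$ has a schedule with $r$ colors.
\end{enumerate}
\end{lemma}

In the sparse range, take $G=D$ and $X=A_{\gamma/2}\cup X_0\cup X_1$. Every vertex outside $X_0$ has $O(1)$ neighbors in $X$, so the lemma follows from Lemma \ref{lem:typ}, \eqref{eq:t} and the basic schedule. For the rest of this section we are in the main range, where whp $X_0=\emptyset$.

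\subsection{Embedding one forest}

The \emph{default role} is the through role if $s\le n/5$, and the source role otherwise. We choose an interval $I_0$ of $3N_0$ positions, and we let $I_1$ consist of its first $\lceil N_0/\kappa\rceil$ positions. We also define a spanning subgraph $Q$ of $C$.
\begin{itemize}
\item If $s\le s_0$, place $I_0$ in the middle of $I$. Obtain $Q$ by deleting all edges that meet $I_0$ or meet a position within distance $2\ell$ of a source or sink.
\item If $s>s_0$, choose $I_0$ by averaging so that at least a fifth of $I_1$ has the default role. Obtain $Q$ by deleting the edges that meet $I_0$.
\end{itemize}
In both cases at least a fifth of $I_1$ has the default role, and the set $J$ of positions of degree less than two in $Q$ has size $(3+o(1))N_0$. Number the positions $1,\ldots,n$ along $C$ so that $I_0$ consists of the last $N_0$ and the first $2N_0$ of them.

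Call a digraph $H$ on $V$ with $hn(n-1)$ edges \emph{good} if its semidegrees are $hn\pm20\Lambda$ and any two of the sets $N_H^\pm(v)$ share at least $\eps^2n/2$ vertices. Given an ordering $v_1,\ldots,v_n$ of $V$, we say that $v_j$ \emph{occupies} position $j$. We write $S_j=V\setminus\{v_1,\ldots,v_j\}$ and $n_j=n-j$. A vertex $u$ is \emph{near} a set $A$ if $u$ and some vertex of $A\setminus\{u\}$ occupy positions in $[n-N_0]$ at distance at most $3\ell$. The next result is proved in the appendix.

\begin{proposition}\label{prop:walk}
For every good $H$ there is a random procedure that chooses $v_1,\ldots,v_n$ in turn and declares failure at some step with probability $O(n^{-9})$. The first $2N_0$ vertices are chosen uniformly, and the following hold for $j\le n-N_0$.
\begin{enumerate}
\item[(W1)] Suppose that $Q$ has an edge between $j$ and $j+1$, of direction $\sigma\in\{+,-\}$, and that there is no failure by step $j$. Given $v_1,\ldots,v_j$, the vertex $v_{j+1}$ lies in $N_H^\sigma(v_j)\cap S_j$, and takes each value there with probability $(1+O(\log n/\sqrt{n_j}))/(hn_j)$.
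\item[(W2)] For distinct $u,v\in V$,
\[
\PP(v_j=u)=\frac{1+O(\log n/n_j)}{n},\qquad \PP(v_j=u,\ v\in S_j)=\big(1+O(\log n/n_j)\big)\frac{n_j}{n^2}.
\]
\item[(W3)] Fix $A\subseteq V$ with $|A|\le n^{0.7}$. With probability $1-O(n^{-9})$, at most $N_0n^{-1/6}$ positions of $J$ are occupied by $A$. Each vertex is near $A$ with probability at most $n^{-1/6}$.
\end{enumerate}
\end{proposition}

\subsection{Generating $D$ together with the forests}

Let $M$ be a large constant, and put $\eta=\kappa^7\Lambda/n$ and $t_0=M\lfloor(d-2\eta n)/M\rfloor$. Divide the \emph{rounds} $1,\ldots,t_0$ into $M$ equal consecutive \emph{phases}. Put
\[
x_i=\frac{e(Q)}{n(n-1)-(i-1)e(Q)},\qquad q_m=\frac{\eta}{M}+\sum_{i\text{ in phase }m}x_i .
\]
For each ordered pair $e$ and each $m\in[M]$, take an independent exponential variable $E_{e,m}$ of mean one. Let $D_m=\{e:E_{e,m}\le q_m\}$. Comparison with an integral gives $1-\exp(-\sum_ix_i)=p-(2+o(1))\eta$. Hence $D_1\cup\dots\cup D_M$ has edge probability between $p-3\eta$ and $p-\eta/2$. Add each missing edge independently, with the probability that makes the result $D$ distributed as $D_{n,p}$. The added edges form a binomial digraph $D_0$ with edge probability $p_0\in[\eta/2,3\eta]$. Finally, sample $(D',D'')$ from its conditional distribution given $D$.

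In round $i$, let $H_i$ consist of the ordered pairs not used in earlier rounds, and run Proposition \ref{prop:walk} on $H_i$. We stop the whole process if $H_i$ is not good or if the procedure fails. Steps that do not follow an edge of $Q$ use independent randomness. In particular, let $Z_i$ and $Z_i'$ be the sets of the first $N_0$ and the next $N_0$ vertices in round $i$. They are uniformly random, independently for different rounds and independently of $(D,D_0,D')$.

A step along an edge of $Q$, in phase $m$, is carried out as follows. Each pair has an \emph{$m$-load}, which is initially zero. If the edge $e$ should be chosen with probability $\pi_e$, we raise its $m$-load at rate $\pi_e$. We continue until the $m$-load of some $e$ reaches $E_{e,m}$, and we use this edge. By memorylessness, $e$ is chosen with probability $\pi_e$, and the time taken is exponential with mean one. Let $\Gamma$ be the digraph of all used edges.

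\begin{claim}\label{cl:load}
Whp the process is not stopped, $\Gamma\subseteq D\setminus D_0$, and every unused pair has $m$-load at least $q_m-\eta$ for each $m$. All semidegrees of $\Gamma$ are $t_0\pm11\Lambda$, and all but $n^{1-c}$ of them are $t_0\pm\gamma\Lambda/5$.
\end{claim}

\begin{proof}
Condition on the rounds before round $i$, and let $Y$ be the load that $e\in H_i$ receives in round $i$. It receives load at most once, namely when the first of its ends is visited. By (W1) and (W2), an edge of $Q$ between $j$ and $j+1$ contributes $(1+O(\log n/\sqrt{n_j}))/(hn^2)$ to $\EE Y$, whatever its direction. Therefore $\EE Y=(1+O(\log n/\sqrt n))x_i$. Similarly, for $k\ge2$,
\[
\EE Y^k\le k!\sum_{j\le n-N_0}O\Big(\frac{n_j}{n^2}\Big)\Big(\frac{O(1)}{n_j}\Big)^k\le k!\,O\Big(\frac{\log d}{n^2}\Big)\Big(\frac{O(1)}{N_0}\Big)^{k-2}.
\]
By Theorem \ref{thm:bern}, whp the following holds for all $e$ and $m$. The final $m$-load of $e$ differs from $\sum x_i$, summed over the rounds of phase $m$ that were run with $e\in H_i$, by
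\[
O\Big(\frac{p\log n}{\sqrt n}+\frac{\sqrt{d\log d\log n}}{n}+\frac{\log n}{N_0}\Big)=O\Big(\frac{\kappa^5\Lambda}{n}\Big)=o(\eta).
\]
Here we used $p\log n\le\log d$. So no $m$-load reaches $q_m$, and every used edge lies in some $D_m$ with $m\ge1$. In particular, $H_i$ contains the complement of $D$, so whp it has the required common neighborhoods.

A completed round adds at most two to a given semidegree of $\Gamma$. By (W2), the conditional mean is $e(Q)/n+O(\log^2n/n)$. By the Azuma--Hoeffding inequality, for fixed $0<y\le10$, the semidegree after $i$ rounds deviates from $ie(Q)/n$ by more than $y\Lambda$ with probability at most $n^{-y^2/3}$. Taking $y=10$ shows that whp every $H_i$ is good. So whp the process is completed, which also gives the lower bound on the loads. Since $t_0e(Q)/n=t_0-o(\Lambda)$, taking $y=\gamma/6$ and using Markov's inequality finishes the proof.
\end{proof}

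For $s>s_0$, let $b(v)$ be the number of rounds in which $v$ occupies a source of $C$ outside $I_0$, minus the corresponding number for sinks.

\begin{claim}\label{cl:spread}
The following hold whp.
\begin{enumerate}
\item[(P1)] Each vertex occupies a position of $J$ in $O(\Lambda/\kappa)$ rounds.
\item[(P2)] If $s>s_0$, then $|b(v)|=O(\Lambda\sqrt{s/n}+p\log^2n+\log n)$ for all $v$.
\item[(P3)] In each round, at most $N_0n^{-1/6}$ positions of $J$ are occupied by $W$.
\item[(P4)] Each vertex is near $W$ in at most $\max\{dn^{-1/8},100\}$ rounds.
\end{enumerate}
\end{claim}

\begin{proof}
Properties (P1) and (P2) follow from (W2) and Theorem \ref{thm:bern}. For (P2), note that sources and sinks alternate along $C$.

The set $W$ depends on the process, so we cannot apply (W3) to it directly. Let $D^m$ be the union of the $D_{m'}$ with $m'\in[M]\setminus\{m\}$. Let $W_m$ consist of the vertices having a semidegree in $D^m$ that exceeds its mean by $0.8\sqrt{1-p}\,\Lambda$. The digraph $D\setminus D^m$ is binomial with edge probability $O(p/M)$, so whp its semidegrees are within $O(\Lambda/\sqrt M)$ of their mean. For large $M$ it follows that whp $W\subseteq W_m$, and \eqref{eq:ld} gives $|W_m|\le n^{0.7}$ whp.

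Given the earlier rounds, an ordering in phase $m$ is independent of the exponential variables of the other phases, and hence of $W_m$. So (W3) applies in phase $m$ with $A=W_m$. This gives (P3), and together with \eqref{eq:tail} it gives (P4).
\end{proof}

\begin{claim}\label{cl:X}
Whp there is a set $X$ with $|X|\le n^{1-c}$ such that every vertex is joined to $X$ by at most $\Lambda d^{-c}$ edges of $D\setminus\Gamma$. Moreover, each $v\notin X$ has semidegrees $d-t_0\pm2\gamma\Lambda/3$ in $D\setminus\Gamma$, and semidegrees at least $d/2$ in $D'-X$.
\end{claim}

\begin{proof}
Condition on the history of the process, meaning all orderings and loads. By memorylessness and the lower bound on the loads, the unused pairs lie in $D$ independently, each with probability $O(\eta)$. So whp all semidegrees of $D\setminus\Gamma$ are within $O(\sqrt{\eta n\log n})=o(\Lambda)$ of their conditional means.

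Let $X'$ consist of the vertices for which one of these means is outside $d-t_0\pm\gamma\Lambda/2$. Such a vertex lies in $A_{\gamma/5}$ or has a semidegree outside $t_0\pm\gamma\Lambda/5$ in $\Gamma$. Hence whp $|X'|\le n^{1-c}$. Enlarge $X'$ to $X$ by repeatedly adding vertices with at least $d/4$ in-neighbors or at least $d/4$ out-neighbors in the current set, counted in $\Gamma$. By Fact \ref{fact:exp}, whp $|X|\le2|X'|$.

The set $X$ is determined by the history. Thus the conditional mean number of edges of $D\setminus\Gamma$ between a vertex and $X$ is $O(\kappa^7\Lambda n^{-c})$, and \eqref{eq:tail} gives the first assertion. The bound in $D'-X$ follows from (D4), because $D\setminus\Gamma$ has degrees $o(d)$.
\end{proof}

\subsection{Repairing the vertices of large degree}

\begin{proof}[Proof of Lemma \ref{lem:almost}]
If $s\le s_0$, take the basic schedule and permute its $t$ colors uniformly at random. Identify the first $t_0$ colors with the rounds, and put $R_i=R_i^+\cup R_i^-\subseteq W$. Then $|R_i|=O(1+|W|\Lambda/t)\le N_0n^{-1/5}$. If $s>s_0$, put $R_i^\pm=R_i=\emptyset$ for all rounds $i$.

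For each position in $[n-N_0]$ occupied by $R_i$ in round $i$, delete from $Q$ all edges meeting a position within distance $\ell$ of it. Call the result $Q_i$. A vertex $v\notin R_i$ is \emph{disturbed} in round $i$ if its position loses an edge. In this case $v$ is near $W$.

Each vertex lies in $O(\Lambda)$ sets of the schedule. So in each round where $v$ is near $W$, only $O(\ell\Lambda)$ of the $t$ colors would disturb $v$. If there are $z$ such pairs of a round and a color, then the random permutation uses at least $k$ of them with probability at most $(e^2z/tk)^k$. By (P4), whp each vertex is disturbed at most $\max\{\Lambda n^{-1/12},100\}$ times.

We now make \emph{requests} for new edges at each $w\in W$ in each round $i$.
\begin{itemize}
\item If the position of $w$ has degree one in $Q_i$, request one edge, directed like the missing edge of $C$.
\item If it has degree zero, request two edges. They should make $w$ a source if $w\in R_i^+$, make it a sink if $w\in R_i^-$, and give it the default role otherwise.
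\end{itemize}
By Claim \ref{cl:spread} and the bounds above, each vertex makes $O(\Lambda)$ requests, and each round has at most $N_0n^{-1/7}$ requests.

\begin{claim}\label{cl:requests}
Whp the requests can be met by distinct edges of $D_0$, so that in round $i$ the other ends of these edges are distinct vertices of $Z_i\setminus W$.
\end{claim}

\begin{proof}
Given $D$, its edges lie in $D_0$ independently with probability $p_0/p$. So by (D2), whp each set $A=N^\sigma_{D_0}(w)\setminus W$ has size at least $\kappa^7\Lambda/3$. Fix such a set $A$ and any $j=O(\Lambda)$ rounds, and expose their sets $Z_i$ one by one. While less than half of $A$ is covered, the next set covers at least $400$ new vertices of $A$, except with probability $\exp(-\Omega(\kappa^6\log n))\le n^{-10}$. So these $j$ sets cover fewer than $200j$ vertices of $A$ with probability at most $2^jn^{-5j}$. By a union bound, whp this never happens.

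A vertex makes at most two requests per round. By Hall's theorem, we can therefore give each request $100$ private edges of $D_0$ that have the right direction and lead to the right set $Z_i\setminus W$.

Now apply Hall's theorem within each round. If it fails, then for some $j\le N_0n^{-1/7}$ there are $2j$ vertices spanning at least $100j$ edges of $D_0$. This has probability at most $\sum_jn^{2j}(jp_0)^{100j}=o(1)$, since $jp_0\le n^{-1/8}$.
\end{proof}

Let $F_i$ be formed by the images of the edges of $Q_i$ and the edges supplied in round $i$. These are edge-disjoint linear forests. We claim that $F_i$ fits the subpath of $C$ from position $2N_0$ to the end of $I_1$, with all pieces rigid. The pieces coming from $Q_i$ keep their places. The two-edge paths centered in $R_i$ go to the positions given by admissibility, around which $Q$ has no edges. The remaining two-edge paths go to positions of the default role in $I_1$, chosen greedily. This leaves $o(N_0)$ positions of the subpath unfilled.

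The set $U=V\setminus V(F_i)$ has size $(3+o(1))N_0$ and contains $Z_i'\setminus W$. Since $N_0p\gg\log n$, (D2), (D4) and Chernoff's bound show that whp every vertex has at least $N_0p/2$ in-neighbors and $N_0p/2$ out-neighbors in each $Z_i'\setminus W$, in $D'$. So each $F_i$ is extendable.

It remains to check the properties of $G=D\setminus\bigcup_iF_i$. In passing from $D\setminus\Gamma$ to $G$, a vertex outside $\bigcup_iR_i$ gains $O(1+\Lambda n^{-1/12})$ edges and loses $o(\Lambda)$ edges. A vertex of $\bigcup_iR_i$ gains and loses $O(\Lambda)=o(r)$ edges. Such a vertex lies in $X$: it exists only if $s\le s_0$, when the paths of $Q$ are directed, so it has a semidegree above $t-t_0$ in $D\setminus\Gamma$. All semidegrees of $G$ are $r\pm O(\Lambda)$. Together with Claim \ref{cl:X}, this proves (G1), (G2) and the bound on $\Delta(G)$.

Each $w\in W$ has degree two in every $F_i$, so $\deg_G(w)=\deg_D(w)-2t_0\le2r$. If $C$ is antidirected, then $w$ is always a source or a sink, so the parities of its semidegrees are preserved. In that case $\deg_D(w)=2t$ forces both to be even, by the definition of $t$. A vertex $v\notin W$ has degree two in all but $o(\Lambda)$ forests, so $\deg_G(v)<2r$ by (D4). This proves (G3).

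Suppose that $s\le s_0$. Then vertices outside $W$ have semidegrees below $r$ in $G$. If $w\in W$ is a source in $y^+$ rounds and a sink in $y^-$ rounds, then
\[
\deg^\pm_G(w)-r=\deg^\pm_D(w)-t-y^\pm+y^\mp .
\]
As $\deg_D(w)\le2t$, the last $r$ colors of the basic schedule form a schedule for $G$.

Finally, suppose that $s_0<s\le n/5$. It suffices to show that the set $B\subseteq X$ of vertices with a semidegree above $r$ in $G$ has size at most $s_1$. We can then use half of the colors for sources and half for sinks. We may assume $s_1<|X|$, so $s\le n^{1-c}$, and (P2) gives $|b(v)|=o(\Lambda)$. For $v\in W$ we have $\deg^\pm_G(v)=\deg_D^\pm(v)-t_0\mp b(v)$, and for other vertices this holds up to $o(\Lambda)$. Hence $B\subseteq W$.

Recall that $s_1\ge N_0/(10\kappa^2\ell^2)$. If $d<n^{0.7}$, then $s_1\ge n^{0.6}\ge|W|$. If $d\ge n^{0.7}$, then (P2) gives $|b(v)|\le\sqrt d/\log n$, so $|B|\le\sqrt n$ by (D5). In this case $\ell=O(1)$, so $s_1=\Omega(\sqrt{n\log n}/\kappa^3)\ge\sqrt n$. This proves (G4).
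\end{proof}

\section{Covering the remaining edges by linear forests}\label{sec:rest}

The next lemma applies in both ranges.

\begin{lemma}\label{lem:rest}
Suppose that $D$ has the properties in Lemma \ref{lem:typ}, and let $G,X,r$ be as in Lemma \ref{lem:almost}. Then $G$ can be covered by $r$ extendable forests.
\end{lemma}

\begin{proof}
Put $r_1=d-t_0$ and $\xi=\Lambda/r_1$. Then $\max\{\kappa^{-8},\Lambda/d\}\le\xi\le1$, and \eqref{eq:t} gives $(1+\sqrt\eps\xi/2)r_1\le r\le3r_1$. In this section, $Q$ is the path obtained from $C$ by deleting $\lceil\delta\xi n\rceil$ consecutive positions in the middle of $I$.

Let $L=\lfloor\kappa^9\rfloor$, so that $1/L=o(\xi)$ and $4^L=d^{o(1)}$. Cut $Q$ into \emph{blocks} of $L$ positions, leaving $100$ positions between consecutive blocks. The \emph{shape} of a block is its sequence of edge directions. Let $n_P$ be the number of blocks of shape $P$. Let $\mathcal P$ be a disjoint union of oriented paths, one for each shape $P$ with $n_P\ge n/4^L$. For a vertex $x$ of the path of shape $P$, put $\mu_x=(1-1000\gamma\xi)n_P/n$. Then
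\[
\mu:=\sum_x\mu_x=(1-1000\gamma\xi)(1-\delta\xi)+o(\xi).
\]
Put
\[
\nu=(1-1/L)\mu,\qquad k=\lceil\log^4d\rceil,\qquad g=\Big\lceil\frac{(1+3\gamma\xi)r_1}{\nu k}\Big\rceil .
\]
Since $\gamma\ll\delta\ll\eps$, we have $gk\le r\le3gk$. So we can divide the $r$ colors into $g$ \emph{groups}, each of size between $k$ and $4k$. We first deal with $X$.

\begin{claim}\label{cl:exc}
The edges of $G$ meeting $X$ can be covered by linear forests $F_i'\subseteq G$, one for each color, with the following properties. Here $Y_\alpha$ is the union of the sets $V(F_i')$ over the group $\alpha$.
\begin{enumerate}
\item[(i)] Each $F_i'$ contains $X$ and has at most $|X|$ pieces, each with two or three edges and with ends outside $X\setminus X_1$. It fits $Q$ with all pieces rigid.
\item[(ii)] Each $v\notin X$ lies in $O(\Lambda d^{-c})$ of the forests.
\item[(iii)] If $A$ is of the form $N_G^\sigma(v)\setminus X$ or $N_{D'}^\sigma(v)\setminus X$, and $|A|\ge\beta r$, then $|A\cap Y_\alpha|\le\xi|A|/\kappa$ for all $\alpha$.
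\end{enumerate}
\end{claim}

\begin{proof}
\emph{Low vertices.} These exist only when $G=D$ and $r\ge2.1d$. Make each low vertex the center of a two-edge path in every color. If $s\le n/5$, it is always a through vertex. Otherwise it is a source in $\lceil r/2\rceil$ colors and a sink in the others. Run cyclically through its out-edges, and likewise through its in-edges. Its semidegrees are between $2$ and $1.01d$, so each edge is used at least once and at most $\lceil r/2\rceil$ times.

By (D3), the paths in one color are disjoint, and $X_1$ is an independent set disjoint from $X_0$. Each vertex of $X_1$ is still unused in at least $\lfloor r/2\rfloor\ge1.04d$ colors, which we call \emph{available} to it. All colors are available to the other vertices of $X\setminus X_0$.

\emph{Roles and inner edges.} We give each $w\in X\setminus X_0$ a role in each available color. A role provides two \emph{openings} at $w$, each for an edge of a specified direction. In each direction, we want $w$ to have at least as many openings as edges. We also color the \emph{inner} edges, namely those of $G[X\setminus X_0]$. Each color should form a matching, and each inner edge should fill an opening at both ends.

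Suppose first that $s\le n/5$, and take the schedule from (G4). In color $i$, let $w$ be a source if $w\in R_i^+$, a sink if $w\in R_i^-$, and a through vertex otherwise. There are enough openings by (G3), and by (D3) if $w\in X_1$. The ends of an inner edge are both through vertices in at least $r-0.41r-\lceil r/2\rceil\ge0.08r$ colors. By (G2), we can choose one of these colors greedily for each inner edge.

Now suppose that $s>n/5$. Some oriented three-edge path occurs at least $n/4$ times in $C$. Color the inner edges greedily with colors available to both ends, and give the ends of each inner edge the roles of the corresponding ends of the middle edge of that path.

Suppose that $w$ then has $r'$ available colors left, and still needs $y^+$ out-openings and $y^-$ in-openings. We have $y^\pm>0$ and $y^++y^-\le2r'$. Make $w$ a source in $\lceil y^+/2\rceil$ of these colors and a sink in the rest. This works unless $y^++y^-=2r'$ and both terms are odd. In that case $\deg_G(w)=2r$, so by (G3) the cycle $C$ is not antidirected and $\deg_D(w)=2t$. We then first make $w$ a through vertex in one color. By (D1) there are at most $\sqrt{\log n}$ such vertices, so we can use a different color for each.

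\emph{Other edges.} Fix $w\in X\setminus X_0$ and a direction. In that direction, at least $2\beta r$ edges of $G$ join $w$ to $V\setminus X$. List each of them at least once and $O(1)$ times, so that the list has one entry for each unfilled opening of that direction. Split the openings into two halves, with no color repeated within a half, and split the list accordingly. Each half, with its entries, is a \emph{batch}.

Treat all batches in turn. An entry $wx$ or $xw$ is compatible with an opening of color $i$ if $x$ is not yet used in color $i$. Property (ii) holds throughout, by (G1). As long as (iii) also holds, each entry or opening is incompatible with only $o(r)$ members of the other side. We then choose a uniformly random perfect matching of compatible pairs.

Fix $A$ and $\alpha$ as in (iii). There are $O(k|A|\Lambda d^{-c})$ pairs consisting of an entry leading to $A$ and an opening of the same batch with color in $\alpha$. A batch has at most $4k$ such openings. By Fact \ref{fact:match}, any $j$ of these pairs are all chosen with probability at most $(O(1/r))^j$. Since $\xi r\ge\Lambda$, the probability that (iii) is ever violated for $A$ and $\alpha$ is at most
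\[
\big(O(k\kappa d^{-c})\big)^{\xi|A|/\kappa}\le d^{-c\beta\Lambda/(2\kappa)}=n^{-\omega(1)} .
\]
So with positive probability all openings are filled and (iii) holds.

\emph{Fitting.} If $s\le n/5$, the pieces centered in $R_i^\pm$ go to the positions given by admissibility. All other pieces are directed, and $C$ has at least $n-4s\ge n/5$ directed three-edge subpaths. If $s>n/5$, there is at most one directed two-edge piece, and it goes to a through position outside $I$. Every other piece occurs at least $n/5$ times in $C$. In both cases the remaining slots can be chosen greedily, as $\ell|X|=o(n)$.
\end{proof}

We now cover $G-X$. Independently for each group $\alpha$ and each $v\in V$, choose a label $f_\alpha(v)$. It equals $x\in V(\mathcal P)$ with probability $\mu_x$, and equals $*$ with probability $1-\mu$. For an edge $uv$ of $G-X$, put $\omega_\alpha(uv)=1/\mu_{f_\alpha(u)}$ if $u,v\notin Y_\alpha$ and $\mathcal P$ has an edge from $f_\alpha(u)$ to $f_\alpha(v)$. Otherwise put $\omega_\alpha(uv)=0$. If $u,v\notin Y_\alpha$, then $\EE\,\omega_\alpha(uv)=\nu$. By (ii), the sum $\omega(uv)=\sum_\alpha\omega_\alpha(uv)$ has mean $(1+o(\xi))\nu g$.

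Partition $V$ into parts of size $\Theta(d)$. We require each of the following to be within a factor $1\pm1/\log d=1+o(\xi)$ of its mean:
\begin{itemize}
\item the sum $\omega(uv)$, for each edge $uv$ of $G-X$;
\item the number of vertices with a given label under $f_\alpha$ in each part, and in each set $A\setminus Y_\alpha$ with $A$ as in (iii).
\end{itemize}
These are sums of independent terms of size at most $d^{o(1)}$, with means at least $d^{0.4}$. So each requirement fails with probability at most $\exp(-d^{0.3})$, and it shares variables with $d^{O(1)}$ others. By the local lemma we can fix labelings that satisfy them all. The set $V_{\alpha,x}=f_\alpha^{-1}(x)\setminus Y_\alpha$ then has size $(1+o(\xi))\mu_xn$, since $|Y_\alpha|=O(k|X|)$.

Next, assign each edge $uv$ of $G-X$ to one group, choosing $\alpha$ with probability $\omega_\alpha(uv)/\omega(uv)$. For an edge $xy$ of $\mathcal P$, consider the bipartite graph of edges from $V_{\alpha,x}$ to $V_{\alpha,y}$ that are assigned to $\alpha$. By (G1) and (iii), each of its vertices has expected degree
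\[
\big(1\pm(\gamma+o(1))\xi\big)\frac{r_1}{\nu g}=\frac{1\pm(\gamma+o(1))\xi}{1+3\gamma\xi}\,k .
\]
A deviation of $k/\log d$ has probability $\exp(-\Omega(\log^2d))$. By the local lemma again, we may assume that all these degrees lie between $(1-5\gamma\xi)k$ and $k$. By Theorem \ref{thm:konig}, each of these bipartite graphs splits into $k$ matchings, each missing at most $6\gamma\xi\mu_xn$ vertices on either side.

Give each color $i$ of the group $\alpha$ one such matching for every edge of $\mathcal P$, using every matching at least once. This defines a linear forest $F_i''$ with vertex set $\bigcup_xV_{\alpha,x}$. The labeling maps each of its pieces isomorphically onto a subpath of $\mathcal P$. The forests $F_i=F_i'\cup F_i''$ cover $G$.

We check that $F_i$ fits $Q$, with the pieces of $F_i''$ soft. Fix a shape $P$ in $\mathcal P$. View the pieces mapped into it as intervals of $[L]$, and lengthen each by $100$ to the right. A point $x$ lies in $|V_{\alpha,x}|$ original intervals, and at most $6\gamma\xi\mu_xn$ intervals end at any given point before $x$. Hence every point of $[L]$ lies in at most
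\[
(1+601\gamma\xi)\mu_xn\le(1-300\gamma\xi)n_P
\]
lengthened intervals. Greedy coloring of intervals places the pieces in this many blocks of shape $P$, at pairwise distance at least $100$. Only $O(\ell|X|)$ blocks are within distance $\ell$ of a rigid slot, and we avoid these. At least $\gamma\xi n_P\ge nd^{-o(1)}$ blocks of shape $P$ remain. They provide $n/d$ further slots for each of the at most $L^2$ subpaths of $P$, as required by (F2).

Finally, $|V(F_i)|=(\mu+o(\xi))n$. Thus $U=V\setminus V(F_i)$ satisfies $N_0\le\delta\xi n\le|U|\le2\delta\xi n$, and
\[
|Q|-|V(F_i)|\le2000\gamma\xi n\le\beta|U|/1000 .
\]
The vertices of $U$ and the ends of pieces lie outside $X\setminus X_1$. By (G1) and (iii), each of them has at least $8\beta d$ neighbors of each sign outside $Y_\alpha$ in $D'$. At least $4\beta\delta\xi d\ge\beta|U|p$ of these have label $*$, and so lie in $U$. Hence $F_i$ is extendable.
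\end{proof}

\section{Extending linear forests to copies of $C$}\label{sec:extend}

The goal of this section is the following.

\begin{lemma}\label{lem:extend}
Whp every extendable forest is contained in a copy of $C$ in $D$.
\end{lemma}

Throughout the section we fix $D'$, and assume that it has semidegrees at most $3d$ and satisfies both parts of (D6). Neighbors are taken in $D'$ unless we say otherwise. We begin by joining the pieces into one path.

\begin{lemma}\label{lem:link}
Let $\rho\ge d^{0.45}$, and let $F$ fit an oriented path $Q$ with $|Q|-|V(F)|\le\rho/100p$. Let $Z\subseteq V\setminus V(F)$. Suppose that each vertex of $Z$ and each end of a piece has at least $\rho$ in-neighbors and $\rho$ out-neighbors in $Z$. Then $F\cup D'$ has a copy of $Q$ that contains $F$, has the rigid pieces in their slots, and has all its vertices outside $F$ in $Z$.

The degree condition is not needed at an end of a nontrivial rigid piece that corresponds to an end of $Q$.
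\end{lemma}

\begin{proof}
We only consider signed vertices that satisfy the degree condition. Put $\lambda=\lfloor d^{1/4}\rfloor$ and $m=\lfloor\rho/(100p\lambda)\rfloor$. We maintain a set $Z_0\subseteq Z$ of at most $\rho/50p$ used vertices. Each is a \emph{child} of one signed vertex, of which it is a neighbor. Let $\chi(u)$ be the number of children of the signed vertex $u$. Our invariant is that
\[
f(A):=|N(A)\cap (Z\setminus Z_0)|-\sum_{u\in A}(\lambda-\chi(u))\ge0
\]
for all sets $A$ of at most $2m$ signed vertices. By Fact \ref{fact:exp}, this holds initially. The same fact shows that $f(A)>0$ whenever $m<|A|\le2m$.

Releasing a child preserves the invariant. We can also add a child to any $u$ with $\chi(u)<\lambda$. Indeed, call $A$ \emph{tight} if $|A|\le2m$ and $f(A)=0$. Tight sets have size at most $m$, and $f$ is submodular, so tight sets are closed under union. Let $A$ be the union of the tight sets not containing $u$. Since $f(A\cup\{u\})\ge0$, some neighbor of $u$ in $Z\setminus Z_0$ lies outside $N(A)$. Making it a child of $u$ preserves the invariant. In particular, we can extend a path by an edge of either direction.

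We can also link paths. Let $A_1,A_2$ be disjoint sets of $k$ ends each, and let $h\ge1$ satisfy $kd^{h/5}\ge n$ and $h\le\ell$. Then some vertex of $A_1$ can be joined to some vertex of $A_2$ by a path with any prescribed sequence of $2h+1$ directions. To see this, grow forests of depth $h$ from $A_1$ and from $A_2$, following the prescribed directions. Level $j\ge1$ has $\lceil nd^{-0.9}/b^{h-j}\rceil$ vertices, where $b=\lceil d^{1/5}\rceil\le\lambda-2$. This uses $o(\rho/p)$ vertices. By (D6), an edge of the right direction joins the two last levels. Keep the resulting path, and release all other new vertices.

With $k=1$ and $h=\lceil5\log n/\log d\rceil$, and after extending one end if necessary, we can fill any gap of length at least $\ell$ between two given ends. Now put $k=\lceil n/d^8\rceil$, so that any two disjoint sets of $k$ ends can be linked by a path of length $81$. If $k=1$, place the soft pieces in suitable slots arbitrarily and fill all gaps. So assume that $k>1$, and hence $k\le2n/d^8$.

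There are $d^{o(1)}$ isomorphism types of soft pieces. For each type choose $k$ \emph{spare} slots, all at pairwise distance at least $\ell$. Mark every $\lceil d^3\rceil$-th position of $Q$. Discard the other soft slots that are within distance $\ell$ of a spare slot or a marked position. At most $2n/d^2$ slots are spare or discarded. The remaining soft slots fall into \emph{runs}, which are maximal sequences of consecutive slots at distances less than $\ell$. Each run has at most $d^3$ slots.

Call a type \emph{active} if at least $k$ of its pieces are unplaced. We embed all runs from left to right. The \emph{next slot} of a run is its first untreated slot of an active type. If nothing has been placed in the run yet, put any piece of that type there. Otherwise extend the path of the run until it is $81$ steps from its next slot, and let it wait. If the type of that slot becomes inactive, move on to the new next slot. A run with no next slot is finished.

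If at least $kd$ runs are waiting, then $k$ of them agree on the next $81$ directions and on the shape of the next slot. Link their ends to the appropriate ends of $k$ unplaced pieces. This places one more piece. Continue until fewer than $kd$ runs are waiting.

At this point no type is active. Otherwise all its slots, except at most $2n/d^2+kd^4<n/d$, would contain pieces, contrary to (F2). Put the unplaced soft pieces in spare slots, and the rigid pieces in their own slots. All remaining gaps have length at least $\ell$, so we can fill them and then extend to the two ends of $Q$. We never keep more than $|Q|-|V(F)|\le\rho/100p$ vertices of $Z$.
\end{proof}

The next lemma closes the cycle. Its proof adapts the argument of Montgomery \cite{Mont}.

\begin{lemma}\label{lem:ham}
Whp the following holds for all $U\subseteq V$ with $N=|U|\ge N_0/2$ such that $D'[U]$ has semidegrees at least $\beta Np/4$. For every oriented path $P$ on $N$ vertices and all distinct $x,y\in U$, there is a copy of $P$ in $D[U]$ from $x$ to $y$.
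\end{lemma}

\begin{proof}
Fix $U,P,x,y$. Put $m=\lceil N/(\kappa\ell)\rceil$ and $\theta=\beta/(10^4K_0)$. Let $H$ be the undirected binomial graph on $U$ with edge probability $p''$. Call $H$ \emph{joined} if it has an edge between any two disjoint sets of sizes at least $m$ and $\theta N$. Since $N/n\ge\Lambda/(2\kappa d)$, we have $mp=\Omega(\kappa^7n/N)$. So $H$ fails to be joined with probability at most
\[
4^Ne^{-\theta Nmp''}=e^{-\omega(n)}.
\]
We shall show that if $H$ is joined, then the required copy exists in the union of $D'$ with both orientations of the edges of $H$. Theorem \ref{thm:mcd}, applied to the edges of the possible copies that lie outside $D'$, then shows that the copy exists in $D'\cup D''$ with probability $1-e^{-\omega(n)}$. A union bound over the at most $n^24^n$ choices of $U,P,x,y$ finishes the proof.

Let $\rho=\beta Np/64$. By the local lemma, there is a partition $U=U_1\cup U_2\cup U_3$ such that each vertex of $U$ has at least $4\rho$ in-neighbors and $4\rho$ out-neighbors in each part. Fact \ref{fact:exp} gives $|U_3|\ge\beta N/320$.

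Let $B$ be a largest set with $|B|\le2m$ and $|N_H(B)\cap U_3|\le(K_0+2)|B|$, where $N_H$ denotes the external neighborhood. Since $H$ is joined, $|B|<m$. By maximality,
\begin{equation}\label{eq:Hexp}
|N_H(A)\cap (U_3\setminus B)|\ge(K_0+2)|A|\qquad\text{for all }A\subseteq U\setminus B\text{ with }|A|\le m.
\end{equation}

Enlarge $B\cup\{x,y\}$ to a set $B_0$ by repeatedly adding vertices of $U_1\cup U_2$ with at least $\rho$ in-neighbors or at least $\rho$ out-neighbors in the current set. Let $B_{j+1}$ consist of the vertices of $B_j$ with at least $\rho$ in-neighbors or at least $\rho$ out-neighbors in $B_j$. By Fact \ref{fact:exp}, $|B_0|\le2m+4$ and $|B_{j+1}|\le d^{-1/3}|B_j|$, so $B_\ell=\emptyset$.

The \emph{level} of a vertex is the number of sets $B_j$ containing it. Each vertex of $B_0$ has at least $\rho$ in-neighbors and $\rho$ out-neighbors of smaller level in $U_2\setminus\{x,y\}$. By Fact \ref{fact:exp} and Hall's theorem, we can give each vertex of $B_0$ two such in-neighbors and two such out-neighbors as children, with all children distinct. This defines a rooted forest in which $x$ and $y$ are roots.

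Descend from $x$, following the first edges of $P$, until the path leaves $B_0$. Do the same from $y$ with the last edges of $P$. While $B_0$ has an uncovered vertex, take one of largest level. None of its descendants has been used. Assign it to the next of the positions $4\ell,8\ell,\ldots$ of $P$, and descend from it on both sides, following $P$, until both ends leave $B_0$. In this way we cover $B_0$ by disjoint pieces. Their ends, other than $x$ and $y$, lie in $U_2\setminus B_0$.

Let $Q$ be the initial segment of $P$ with $4\ell(|B_0|+1)=o(N)$ vertices. Apply Lemma \ref{lem:link} with $Z=U_1\setminus B_0$ to all these pieces except the one at $y$, treating them as rigid. We obtain a copy of $Q$ in $D'$ from $x$ to some $x'\in Z$. Let $y'$ be the other end of the piece at $y$. Let $U^*$ consist of $x'$, $y'$ and the unused vertices of $U$.

The set $U^*$ avoids $B_0$ and contains $U_3\setminus(B\cup\{x,y\})$. By \eqref{eq:Hexp}, sets of size at most $m$ expand by a factor $K_0$ in $H[U^*]$. Since $H$ is joined and $\theta N\le|U^*|/2K_0$, the graph $H[U^*]$ is a $K_0$-expander. By Theorem \ref{thm:exp} it has a Hamilton path from $x'$ to $y'$, which completes the copy of $P$.
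\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Let $F,Q,U$ be as in Definition \ref{def:ext}, and put $\rho=\beta|U|p/3$. By the local lemma, there is a partition $U=Z\cup Z'$ such that each vertex of $U$ and each end of a piece has at least $\rho$ in-neighbors and $\rho$ out-neighbors in each part. Lemma \ref{lem:link} gives a copy of $Q$ that contains $F$ and avoids $Z'$.

Let $U'$ consist of the two ends of this copy and all vertices outside it. Then $Z'\subseteq U'$ and $|U|/2\le|U'|\le|U|+2$. So Lemma \ref{lem:ham} applies to $U'$ and supplies the rest of $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its consequences}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound in (a) and (b) was proved in the introduction. In (c), each copy covers at a given vertex either two out-edges or two in-edges, which gives the lower bound. For the upper bounds, Lemmas \ref{lem:almost} and \ref{lem:rest} show that whp $D$ is covered by $t_0+r=t$ extendable forests. By Lemma \ref{lem:extend}, whp each of them lies in a copy of $C$ in $D$.
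\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), it suffices to show that $\sum_v(\deg^\pm(v)-T_\infty)_+\le s'd$. By \eqref{eq:ld} and \eqref{eq:half}, whp at most $n^{1/2+o(1)}$ vertices have a semidegree above $T_\infty$. So these sums are at most $n^{o(1)}\sqrt{nd}=n^{o(1)}d/\sqrt p$, which suffices if $s\ge n^\eps/\sqrt p$. If $p\ge1/\log n$ and $s\ge1$, then $s'\ge10^{-5}$, while the sums are $o(d)$ by (D5).

For (ii), fix $y>0$ and put $x=d+y\sqrt{1-p}\,\Lambda$. By \eqref{eq:ld}, whp $\sum_v(\deg^\pm(v)-x)_+$ equals $n^{1-y^2/2+o(1)}\sqrt d$ if $y<\sqrt2$, and equals zero if $y>\sqrt2$. Both $sx$ and $s'x$ equal $sd\,n^{o(1)}$. Also, \eqref{eq:half} shows that $T_\infty$ corresponds to $y=1+o(1)$. Hence $T_s$ and $T_{s'}$ both correspond to
\[
y^2=\max\Big\{1,\frac{2\log(n/(s\sqrt d))}{\log n}\Big\}+o(1).
\]
The value in part (c) is within one of $T_\infty$, so the antidirected cycle is covered as well.
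\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $B$ be the set of vertices with a semidegree at least $d+\sqrt{1.7}\Lambda$, and put $k=\lfloor\log n/(2\log d)\rfloor$. By \eqref{eq:ld}, the expected number of paths of length between $1$ and $k$ with both ends in $B$ is at most $n(2d)^kn^{-1.7+o(1)}=o(1)$. So whp every copy of $C$ has at most $2s/(k+1)+1\le a$ of its sources and sinks in $B$.

By the preceding proof, whp $\tau_C(D)\ge T_s\ge d+\sqrt{1.7}\Lambda$. Thus $B$ contains every vertex with a semidegree above $\tau_C(D)$. The counting argument from the introduction now gives $\tau_C(D)\ge T_a$.

It remains to compare $T_a$ with $T_s$. For $0\le x-d=O(\Lambda)$, the mean of $\sum_v(\deg^+(v)-x)_+$ changes by a factor $1+o(1)$ when $x$ changes by one. Choose an integer $x$ for which this mean is $(1/2+o(1))sd$. Then $x\ge d+\sqrt{1.7}\Lambda$, so whp $x\ge T_\infty$. The terms of the sum are independent, and its variance is $O(\Lambda sd)=o(s^2d^2)$. So whp the sum is $(1/2+o(1))sd$, and the same holds for in-degrees. Since $a=o(s)$, we conclude that $T_s\le x<T_a$.
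\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, The linear arboricity of graphs, \emph{Israel J. Math.} 62 (1988), 311--325.

\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{dlP} V. H. de la Pe\~na, A general class of exponential inequalities for martingales and ratios, \emph{Ann. Probab.} 27 (1999), 537--564.

\bibitem{deW} D. de Werra, Equitable colorations of graphs, \emph{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 5 (1971), 3--8.

\bibitem{DGMS} N. Dragani\'c, S. Glock, D. Munh\'a Correia and B. Sudakov, Optimal Hamilton covers and linear arboricity for random graphs, arXiv:2310.11580.

\bibitem{DK} N. Dragani\'c and M. Krivelevich, Efficient Hamilton covers and linear arboricity of random graphs, arXiv:2607.14881.

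\bibitem{DKN} N. Dragani\'c, M. Krivelevich and R. Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, arXiv:2007.08332.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{FFP} P. Feldman, J. Friedman and N. Pippenger, Wide-sense nonblocking networks, \emph{SIAM J. Discrete Math.} 1 (1988), 158--173.

\bibitem{FKL} A. Ferber, G. Kronenberg and E. Long, Packing, counting and covering Hamilton cycles in random directed graphs, arXiv:1506.00618.

\bibitem{FL} A. Ferber and E. Long, Packing and counting arbitrary Hamilton cycles in random digraphs, \emph{Random Structures Algorithms} 54 (2019), 499--514.

\bibitem{FM} A. Ferber and A. Mond, Minimum degree edge-disjoint Hamilton cycles in random directed graphs, arXiv:2502.01631.

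\bibitem{FSS} A. Ferber, M. Sales and M. Shurman, Covering random digraphs with Hamilton cycles, arXiv:2410.12964.

\bibitem{FV} A. Ferber and V. Vu, Packing perfect matchings in random hypergraphs, \emph{Random Structures Algorithms} 52 (2018), 367--378.

\bibitem{GKS} R. Glebov, M. Krivelevich and T. Szab\'o, On covering expander graphs by Hamilton cycles, arXiv:1111.3325.

\bibitem{HKLO} D. Hefetz, D. K\"uhn, J. Lapinskas and D. Osthus, Optimal covers with Hamilton cycles in random graphs, arXiv:1203.3868.

\bibitem{McD} C. McDiarmid, Clutter percolation and random graphs, \emph{Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{Mont} R. Montgomery, Spanning cycles in random directed graphs, \emph{Random Structures Algorithms} 65 (2024), 535--575.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:walk}}

Let $K'\gg K\gg1/\eps$ be constants, and put $k=\lceil K\log n\rceil$. Let $\mathcal A$ consist of the sets $N_H^\pm(v)$ and their pairwise intersections. Call $B\subseteq V$ \emph{balanced} if
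\[
\Big|\frac{|A\cap B|}{|B|}-\frac{|A|}{n}\Big|\le\frac{K'\log n}{\sqrt{|B|}}\qquad\text{for all }A\in\mathcal A .
\]

\begin{claim}\label{cl:matrix}
Let $B$ be balanced, with $b=|B|\ge\sqrt n$. Then there is a doubly stochastic matrix indexed by $B$ and supported on the edges of $H[B]$, whose entries on these edges are $(1+O(\log n/\sqrt b))/(hb)$.
\end{claim}

\begin{proof}
Put $z=\log n/\sqrt b$. The semidegrees of $H[B]$ are $(1+O(z))hb$. Start with the matrix in which row $u$ is uniform on the out-neighbors of $u$ in $B$. Column $v$ has sum $1+e_v$, where $e_v=O(z)$ and $\sum_ve_v=0$.

For each ordered pair $(v,v')$, move mass $e_v/b$ from column $v$ to column $v'$, spread evenly over the rows of their $\Omega(b)$ common in-neighbors. The row sums are unchanged, all column sums become one, and each entry changes by $O(z/b)$.
\end{proof}

We now define the procedure. Put $B_j=S_{j-k}$, where $S_i=V$ for $i\le0$. For $j<n-N_0$, declare failure at step $j$ if $B_j$ is not balanced. The procedure continues in any case.

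If $B_j$ is balanced and $Q$ has an edge between $j$ and $j+1$, let $\mathbf M_j$ be the matrix of Claim \ref{cl:matrix} for $B_j$, or its transpose, according to the direction of that edge. Otherwise let $\mathbf M_j$ be the matrix on $B_j$ with all entries $1/|B_j|$. Choose $v_1$ uniformly. For $j<n-N_0$, choose $v_{j+1}$ from row $v_j$ of $\mathbf M_j$, conditioned on lying in $S_j$. Order the last $N_0$ vertices uniformly.

All entries of $\mathbf M_j$ are $O(1/n_j)$, so the conditioning removes mass $O(k/n_j)$. This proves (W1). Let $\mathcal F_j$ be generated by $v_1,\ldots,v_j$.

\begin{claim}\label{cl:lag}
For $j\le n-N_0$ and $u\in S_{j-k}$, we have $\PP(v_j=u\mid\mathcal F_{j-k})=(1+O(k/n_j))/n_j$.
\end{claim}

\begin{proof}
For $j\le k$ the vertex $v_j$ is uniform, so let $j>k$ and condition on $\mathcal F_{j-k}$. This fixes $B_i$ and $\mathbf M_i$ for all $i\le j$. For $j-k\le i\le j$, let $\pi_i$ be the conditional law of $v_i$, and let $\bar\pi_i$ be the uniform distribution on $B_i$. Then
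\[
\|\pi_{i+1}-\pi_i\mathbf M_i\|_1=O(k/n_j),\qquad \bar\pi_i\mathbf M_i=\bar\pi_i,\qquad \|\bar\pi_{i+1}-\bar\pi_i\|_1=O(1/n_j).
\]
By the bound on common neighborhoods, any two rows of $\mathbf M_i$ share mass at least $\eps^2/3$. Hence
\[
\|\pi_{i+1}-\bar\pi_{i+1}\|_1\le(1-\eps^2/3)\|\pi_i-\bar\pi_i\|_1+O(k/n_j).
\]
By the choice of $k$, this gives $\|\pi_{j-1}-\bar\pi_{j-1}\|_1=O(k/n_j)$.

The entries of $\mathbf M_{j-1}$ are $O(1/n_j)$, and $u$ is visited before step $j$ with probability $O(k/n_j)$. Therefore
\[
\pi_j(u)=(\pi_{j-1}\mathbf M_{j-1})(u)+O(k/n_j^2)=1/n_j+O(k/n_j^2).\qedhere
\]
\end{proof}

To prove (W2), let $A$ have one or two elements, and put $z_j=\PP(A\subseteq S_j)$. A given vertex is visited in the $k$ steps before step $j$ with conditional probability $O(k/n_j)$. So $z_{j-k}=(1+O(k/n_j))z_{j-1}$, and Claim \ref{cl:lag} gives, for $u\in A$,
\begin{equation}\label{eq:hazard}
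\PP(v_j=u,\ A\subseteq S_{j-1})=\big(1+O(k/n_j)\big)\frac{z_{j-1}}{n_j}.
\end{equation}
It follows that
\[
z_j=\prod_{i\le j}\Big(1-\frac{|A|}{n_i}+O\Big(\frac{k}{n_i^2}\Big)\Big)=\big(1+O(k/n_j)\big)\Big(\frac{n_j}{n}\Big)^{|A|}.
\]
Substituting this into \eqref{eq:hazard} gives (W2).

Next, fix any $A\subseteq V$ and put $y_j=|A\cap S_j|/n_j$. Then
\[
y_j-y_{j-1}=\frac{y_{j-1}-\mathbf 1[v_j\in A]}{n_j}.
\]
By Claim \ref{cl:lag}, this has conditional mean $O(k/n_j^2)$ given $\mathcal F_{j-k}$. After subtracting these means, the increments in each residue class modulo $k$ are martingale differences. Up to time $j$, the squares of their bounds sum to $O(1/(kn_j))$. Apply the Azuma--Hoeffding inequality to each class. With probability $1-O(n^{-12})$, we obtain
\begin{equation}\label{eq:track}
\Big|y_j-\frac{|A|}{n}\Big|=O\Big(k\sqrt{\frac{\log n}{kn_j}}+\frac{k}{n_j}\Big)\le\frac{K'\log n}{\sqrt{n_j}}\qquad\text{for all }j\le n-N_0 .
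\end{equation}
A union bound over $\mathcal A$ shows that failure has probability $O(n^{-9})$.

Finally, let $|A|\le n^{0.7}$. Since $N_0\ge\sqrt n$, \eqref{eq:track} gives $y_j\le n^{-1/5}$. As long as this holds, each step enters $A$ with conditional probability $O(n^{-1/5})$. Also, at most $N_0n^{-1/5}$ of the last $N_0$ vertices lie in $A$. The first part of (W3) now follows from \eqref{eq:tail}.

For the second part, fix a vertex $u$ and two positions in $[n-N_0]$ at distance at most $3\ell$, and let $j$ be the smaller one. We have $\PP(u\in S_{j-1})=O(n_j/n)$. So the probability that $u$ occupies one of these positions and a vertex of $A$ occupies the other is
\[
O(n_j/n)\cdot O(1/n_j)\cdot O(n^{-1/5})+O(n^{-12})=O(n^{-6/5}).
\]
Summing over the $O(n\ell)$ pairs of positions gives at most $n^{-1/6}$. This proves (W3) and completes the proof of Proposition \ref{prop:walk}. \qed

\end{document}
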